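# Optimal treewidth reduction for small separators

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Treewidth Reduction Theorem of Marx, O'Sullivan and Razgon preserves all minimal separators of size at most $k$ between the vertices of a terminal set $T$ in a graph of treewidth $|T|^2 2^{O(k^2)}$. We show that the optimal bound is exactly $|T|2^{k-1}-1$ for all $(k,|T|)\ne(1,2)$, and that it can be achieved in polynomial time even when $k$ is part of the input. We also give a reduction running in time $2^{O(k)}(n+m)$ in which the separators have only $2^{O(k)}$ traces on each bag. This yields deterministic $2^{O(k)}(n+m)$-time algorithms for Stable $s$–$t$ Cut and Stable Bipartization, and $2^{O(k^2)}(n+m)$-time algorithms for arbitrary hereditary constraints.

## 1. Introduction

Graphs are finite, simple and undirected. The input graph $G$ has $n$ vertices and $m$ edges, and $k\ge1$. For a vertex set $X$, we write $N(X)$ for its set of neighbours outside $X$, and $N[X]=X\cup N(X)$.

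An *$s$–$t$ separator* is a subset of $V(G)\setminus\{s,t\}$ meeting every $s$–$t$ path. *Minimal* means inclusion-minimal. The graph $\operatorname{torso}(G,U)$ is obtained from $G[U]$ by making the neighbourhood of each component of $G-U$ a clique.

For a set $T$ of at least two vertices, let $C_k(G,T)$ be the union of $T$ and all minimal $s$–$t$ separators of size at most $k$, over distinct $s,t\in T$. A *reduction* of $(G,T,k)$ is a graph $G^*$ such that

- $G[C_k(G,T)]$ is an induced subgraph of $G^*$, and
- for all distinct $s,t\in T$, the graphs $G$ and $G^*$ have the same minimal $s$–$t$ separators of size at most $k$.

### Previous results

The Treewidth Reduction Theorem [1] computes, in fixed-parameter time, a reduction of treewidth at most some function $h(k,|T|)$. The journal version [2] takes linear time for fixed $k$ and $|T|$.

For two terminals with minimum separator size $\ell$ and excess $e=k-\ell$, the bound stated in [1] is $2^{O(e\ell)}$. In general the proof gives $h(k,|T|)=|T|^2 2^{O(k^2)}$, while a hypercube example in [1] gives the lower bound $2^{\Omega(\sqrt k)}$. To my knowledge the upper bound has not been improved. The 2026 edge-cut version of Galby, Sharma and van der Steenhoven [3] also has width $|T|^2 2^{O(k^2)}$. Lokshtanov, Panolan, Saurabh, Sharma and Zehavi [4] give a sparsifier with no $(k+2)$-connected set of size $2^{O(k)}$, but this does not bound treewidth.

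The main applications in [1, 2] find separators and odd cycle transversals that induce a graph from a hereditary class. They use Courcelle's theorem. For independent ("stable") solutions, [4] obtains time $2^{k^{O(1)}}(n+m)$. That method costs $w^{O(k)}$ on a reduction of width $w$, which is $2^{O(k^3)}$ with the known width.

### New results

**Theorem 1.** Let $C=C_k(G,T)$.

(a) We have $\operatorname{tw}(\operatorname{torso}(G,C))\le |T|\,2^{k-1}-1$.

(b) If $T=\{s,t\}$ and the minimum size $\ell$ of an $s$–$t$ separator satisfies $1\le\ell\le k$, then $\operatorname{tw}(\operatorname{torso}(G,C))\le \ell\,2^{k-\ell+1}-1$.

Both bounds are attained for all values of their parameters, already by a clique in $G[C\setminus T]$.

**Theorem 2.** The set $C_k(G,T)$ can be computed in time $2^{O(k)}n^{O(1)}$. A reduction of treewidth at most $\max\{2,\ |T|2^{k-1}-1\}$ can be computed in polynomial time, with $k$ and $T$ part of the input. It can also be computed in time $f(k,|T|)(n+m)$ for some function $f$.

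Every reduction contains the clique of Theorem 1. Hence, for all $(k,|T|)\ne(1,2)$, the best possible function in the Treewidth Reduction Theorem is exactly
$$h(k,|T|)=|T|\,2^{k-1}-1 .$$

Since exponential width is unavoidable, single-exponential algorithms need more structure. Given $s,t,k$, call a minimal $s$–$t$ separator of size at most $k$ a *small separator*. The *colouring* of a small separator $K$ gives colour $*$ to $K$, colour $0$ to the component of $G-K$ containing $s$, and colour $1$ to all other vertices.

**Theorem 3.** In time $2^{O(k)}(n+m)$ one can compute

- a set $U\supseteq C_k(G,\{s,t\})$,
- a tree decomposition of $\operatorname{torso}(G,U)$ of width $2^{O(k)}$, and
- for each bag, a list of $2^{O(k)}$ colourings of that bag,

such that the colouring of every small separator restricts to a listed colouring on every bag.

**Corollary 4.** Let $G$ have nonnegative vertex weights and let $\mathcal G$ be a hereditary class. Consider finding a minimum-weight set $K$ with $|K|\le k$ and $G[K]\in\mathcal G$ that is (i) an $s$–$t$ separator, or (ii) an odd cycle transversal. Both problems can be solved in time $2^{O(k^2)}(n+m)$, plus $2^{O(k^2)}$ membership tests for $\mathcal G$ on graphs with at most $k$ vertices. If $\mathcal G$ is the class of edgeless graphs or the class of all graphs, the time is $2^{O(k)}(n+m)$.

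All algorithms are deterministic, and arithmetic on weights has unit cost. I do not obtain the exact width of Theorem 1 within the running time of Theorem 3.

### Related ideas

Lemma 5 is a variant of known "container" bounds. These include Razgon's bound on the union of important separators [5], and the directed edge-cut bound of Hoppenworth, Saranurak and Wang [7], which builds on Baswana, Choudhary and Roditty [6]. Our version applies to abstract families and controls every partial union.

Section 4 is modelled on unbreakable decompositions [8]. For vertex cuts, the linear and near-linear constructions of [10] and [9] have parameter dependence $k^{O(k^2)}$ and $k^{O(k)}$ respectively. New decompositions of this kind recently gave single-exponential algorithms for Minimum Bisection [11, 12]. Finding connected witnesses by important separators appears in [8, 9, 12]. The uncrossing in Lemma 7 is in the spirit of [13, 14], and Lemma 6 adapts the excess argument of [1].

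## 2. Tools

The *sides* of a minimal $s$–$t$ separator $K$ are the components $X\ni s$ and $Y\ni t$ of $G-K$. They satisfy $N(X)=N(Y)=K$. We use four known results.

**(F1) Torsos [1].** If $s,t\in U$ and $K\subseteq U$, then $K$ is an $s$–$t$ separator in $G$ if and only if it is one in $\operatorname{torso}(G,U)$. The same therefore holds for minimal separators.

**(F2) Brambles [15].** Two vertex sets *touch* if they intersect or are joined by an edge. A *bramble* is a family of nonempty, connected, pairwise touching sets. Its *order* is the least size of a set meeting all its members. The maximum order of a bramble in $G$ is $\operatorname{tw}(G)+1$.

**(F3) Minimum separators [2, Lemma 2.4].** Suppose the minimum size of an $a$–$b$ separator in $H$ is $\lambda\ge1$. Then there are sets $X_1\subset\dots\subset X_q$ with $a\in X_i$, $b\notin N[X_i]$ and $|N(X_i)|=\lambda$, such that $\bigcup_iN(X_i)$ contains every minimum $a$–$b$ separator. Their successive differences can be computed in time $O(\lambda(|V(H)|+|E(H)|))$.

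**(F4) Important separators [16, 17]; see [18, Chapter 8].** Let $A,B$ be disjoint nonempty vertex sets of $H$. Call $D$ *admissible* if $A\subseteq D$, $N[D]\cap B=\emptyset$, $|N(D)|\le k$, and every component of $H[D]$ meets $A$. In time $2^{O(k)}(|V(H)|+|E(H)|)$ one can list at most $4^k$ admissible sets such that every admissible set is contained in a listed one. These are the sets reachable from $A$ after deleting an important separator.

## 3. The exact width

**Lemma 5.** Let $\mathcal X$ be a nonempty family of connected sets, each containing $s$ and having at most $k$ neighbours. Suppose that whenever $X'\subseteq X\in\mathcal X$, where $X'$ is connected, contains $s$ and has at most $k$ neighbours, we also have $X'\in\mathcal X$.

List $\mathcal X$ as $X_1,X_2,\dots$ in nondecreasing order of $p_i=|N(X_i)|$, and put $Z_i=X_1\cup\dots\cup X_i$. Then $|N(Z_i)|\le p_1 2^{k-p_1}$ for every $i$.

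*Proof.* For $v\in\bigcup_iN(X_i)$, let $r(v)=\min\{p_i:v\in N(X_i)\}$. Define
$$\Phi_i=\sum_{v\in N(Z_i)}2^{-r(v)}.$$
We have $\Phi_1=p_12^{-p_1}$ and $|N(Z_i)|\le2^k\Phi_i$. So it suffices to prove $\Phi_i\le\Phi_{i-1}$.

Write $Z=Z_{i-1}$, $X=X_i$ and $p=p_i$, and set
$$A=N(Z)\cap X,\qquad B=N(X)\setminus N[Z].$$
Then $N(Z_i)=(N(Z)\setminus A)\cup B$. By the ordering, $r\le p$ on $A$ and $r=p$ on $B$. Thus we must show
$$|B|\le\sum_{v\in A}2^{p-r(v)}.\tag{1}$$
This is clear if $|B|\le|A|$. So let $d=|B|-|A|>0$.

Let $X'$ be the component of $G[X\cap Z]$ containing $s$. A neighbour of $X'$ inside $X$ lies in $A$. A neighbour outside $X$ lies in $N(X)\cap N[Z]=N(X)\setminus B$. Hence $|N(X')|\le p-d$, and so $X'\in\mathcal X$.

Since $B\neq\emptyset$, we have $X\not\subseteq Z$, so $X'\ne X$. As $X$ is connected, $X'$ has a neighbour $a$ inside $X$. Then $a\in A$ and $r(a)\le p-d$. The right side of (1) is therefore at least $|A|-1+2^d\ge|A|+d=|B|$. ∎

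### Proof of Theorem 1

**Upper bounds.** By (F1), we may replace $G$ by $\operatorname{torso}(G,C)$. Every nonterminal then lies in a minimal separator of size at most $k$ between two terminals.

Put $b=2^{k-1}$ in case (a), and $b=\ell2^{k-\ell}$ in case (b). In both cases $b\ge k$, and the claim is $\operatorname{tw}(G)+1\le|T|b$. If this fails, (F2) gives a bramble $\mathcal B$ of order greater than $|T|b$. Call a set *light* if it contains no member of $\mathcal B$.

For $s\in T$, let $\mathcal X_s$ consist of all light connected sets $X\ni s$ with $|N(X)|\le k$ and $T\not\subseteq N[X]$. If this family is nonempty, Lemma 5 applies to it. Its partial unions satisfy $|N(Z_i)|\le b$:

- In case (a), $p2^{-p}\le\frac12$ for every integer $p\ge0$.
- In case (b), $N(X_1)$ separates the two terminals, so $p_1\ge\ell$, and $p2^{-p}$ is nonincreasing on the positive integers.

*Every $Z_i$ is light.* This holds for $i=1$. For $i>1$, the set $N(Z_{i-1})\cup N(X_i)$ has at most $b+k\le|T|b$ vertices, so it misses some $B\in\mathcal B$. The set $B$ is connected and is contained in neither of the light sets $Z_{i-1}$ and $X_i$. Hence $B$ is disjoint from $N[Z_{i-1}]\cup N[X_i]=N[Z_i]$. No subset of $Z_i$ touches $B$, so $Z_i$ is light.

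Let $Z^s$ be the union of $\mathcal X_s$; it is light. Let $H_s=N(Z^s)$ if $\mathcal X_s\ne\emptyset$, and $H_s=\{s\}$ otherwise. Then $|H_s|\le b$.

*The sets $Z^s\cup H_s$ cover $V(G)$.* They clearly cover $T$. A nonterminal $v$ lies in a minimal separator of size at most $k$ between two terminals. Its two sides do not touch, so one of them is light. If this side $X$ is the side of the terminal $s$, then $X\in\mathcal X_s$ and $v\in N(X)\subseteq N[Z^s]$.

Finally, $\bigcup_sH_s$ has at most $|T|b$ vertices, so it misses some $B\in\mathcal B$. This $B$ meets some $Z^s$ and avoids $N(Z^s)$. Hence $B\subseteq Z^s$, contradicting lightness.

**Sharpness.** Take $\ell=1$ in case (a), and let $e=k-\ell$. Join each terminal to the roots of $\ell$ private complete binary trees of height $e$. Make all $|T|\ell2^e$ leaves into one clique. Any two terminals have minimum separator size $\ell$.

Let $v$ be a leaf in a tree of $s$, and let $t$ be another terminal. Let $X$ consist of $s$ and the proper ancestors of $v$. Then $N(X)$ consists of $v$, the $e$ siblings along the path from the root to $v$, and the other $\ell-1$ roots adjacent to $s$. It is an $s$–$t$ separator of size $k$.

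For each $u\in N(X)$, some $s$–$t$ path meets $N(X)$ only in $u$: go through $X$ to $u$, descend to a leaf, cross the clique, and ascend a tree of $t$. Thus $N(X)$ is minimal. The whole clique therefore lies in $C\setminus T$. ∎

## 4. A decomposition in single-exponential linear time

Fix $G,s,t,k$. A *region* is a nonempty connected set $R\subseteq V(G)\setminus\{s,t\}$. Put $\|R\|=\sum_{v\in R}(1+\deg v)$.

We alternate two operations on regions. The first removes the vertices that lie in the smallest minimal separators still meeting the region. The second keeps the number of neighbours of each region in $O(k)$.

### 4.1 Chains

Let $\rho(v)$ be the least size of a minimal $s$–$t$ separator containing $v$, or $\infty$ if there is none. Put $\rho(R)=\min_{v\in R}\rho(v)$.

A *chain* of $R$ is a path decomposition of $G[R]$ in which consecutive bags share at most $k$ vertices. Its *joints* are the vertices lying in more than one bag. Each bag has at most $2k$ joints.

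We restrict a chain to a subregion $R'$ by intersecting its bags with $R'$ and deleting empty bags. The joints of the restriction are exactly the old joints in $R'$.

**Lemma 6.** Let $R$ be a region with $|N(R)|\le3k$. In time $2^{O(k)}\|R\|$ one can compute at most $27^k$ chains of $R$ such that every $v\in R$ with $\rho(v)=\rho(R)\le k$ is a joint of one of them.

*Proof.* For each pair of disjoint nonempty sets $A,B\subseteq N(R)$, form $H_{A,B}$ from $G[R]$ by adding a vertex $a$ adjacent to $N(A)\cap R$ and a vertex $b$ adjacent to $N(B)\cap R$. This graph is connected.

If its minimum $a$–$b$ separator has size at most $k$, apply (F3). With $X_0=\emptyset$ and $X_{q+1}=V(H_{A,B})$, the sets $(N[X_i]\setminus X_{i-1})\cap R$ for $1\le i\le q+1$ form a chain. Its consecutive intersections are the sets $N(X_i)$, so its joints cover all minimum $a$–$b$ separators. Output these chains.

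Let $K\ni v$ be a minimal $s$–$t$ separator of size $\rho(R)\le k$, with sides $X\ni s$ and $Y\ni t$. Put
$$A=N(R)\cap X,\qquad B=N(R)\setminus N[X].$$
Follow a path from $s$ to $v$ through $X$, stopping just before it first enters $R$. This gives a path $P_s\subseteq X\setminus R$ from $s$ to $A$. Similarly there is a path $P_t\subseteq Y\setminus R$ from $t$ to $B$. In particular, $A$ and $B$ are nonempty.

The set $K\cap R$ separates $a$ from $b$ in $H_{A,B}$. It remains to show that it is a minimum such separator.

Let $S\subseteq R$ be any $a$–$b$ separator, and put $K^*=(K\setminus R)\cup S$. Consider an $s$–$t$ path avoiding $K\setminus R$, and list its vertices outside $R$ in order. At some point a vertex of $X$ is followed in this list by a vertex outside $N[X]$. These two vertices are nonadjacent, so the subpath between them runs from $A$ to $B$ through $R$, and it meets $S$. Thus $K^*$ is an $s$–$t$ separator.

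Every minimal $s$–$t$ separator inside $K^*$ meets $R$, because $P_s\cup R\cup P_t$ is connected and $P_s,P_t$ avoid $K^*$. Hence $|K^*|\ge\rho(R)=|K|$, which gives $|S|\ge|K\cap R|$. ∎

### 4.2 Shrinking the neighbourhood

A *window* of a set $F$ is a pair $(P,S)$ with $P\subseteq F$ and $N(P)\subseteq S\subseteq N[F]\setminus P$. It *captures* a set $K$ if $K\cap F\subseteq P\cup S$.

**Lemma 7.** Let $R$ be a region with $3k<|N(R)|\le5k$. In time $2^{O(k)}\|R\|$ one can compute a set $Q\subseteq R$ of size $2^{O(k)}$, a list of $2^{O(k)}$ windows of $R$, and a division of the components of $G[R\setminus Q]$ into *live* and *dead* ones, such that:

1. every live component has fewer than $|N(R)|$ neighbours in $G$;
2. no dead component meets a small separator;
3. every small separator is captured by a listed window;
4. every listed window $(P,S)$ has $|S|\le5k$ and $|P\cap Q|\le2k$.

*Proof.* Let $W=N(R)$. Let $H$ be the graph on $N[R]$ consisting of the edges of $G$ with an end in $R$. Apply (F4) in $H$ to all disjoint $A,B\subseteq W$ with $A\ne\emptyset$ and $|B|\ge k+1$. Let $\mathcal D$ be the resulting family of at most $3^{5k}4^k$ sets.

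*Claim. If a small separator $K$ meets $R$, then $K\cap R\subseteq N_H[D]$ for some $D\in\mathcal D$.*

Let $X$ be a side of $K$ with no more vertices in $W$ than the other side. Put $A=X\cap W$ and $B=W\setminus N[X]$. Then $|A|\le|B|$ and $|A|+|B|=|W\setminus K|\ge2k+1$, so $|B|\ge k+1$.

The set $X'=X\cap N[R]$ satisfies $K\cap R\subseteq N_H(X')\subseteq K$, and in particular is nonempty. Since $X$ is connected and contains a terminal outside $R$, every component of $H[X']$ meets $A$. Thus $X'$ is admissible for $(A,B)$ and lies in some $D\in\mathcal D$. This proves the claim.

**Case 1: some $D\in\mathcal D$ has $|D\cap W|\ge k+1$.** Let $(A,B)$ be the pair that produced $D$. Put $Q=N_H(D)\cap R$, so $|Q|\le k$.

A component of $G[R\setminus Q]$ is either contained in $D$ or disjoint from $N_H[D]$. In the first case it has no neighbour in $B$. In the second it has none in $D\cap W$. So it has at most $|Q|+|W|-(k+1)<|W|$ neighbours. Declare all components live and list the single window $(R,W)$.

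**Case 2: every $D\in\mathcal D$ has $|D\cap W|\le k$.** List the window $(\emptyset,\emptyset)$ and, for each $D\in\mathcal D$, the window
$$P=D\cap R,\qquad S=N_H(D)\cup(D\cap W).$$
All of these have $|S|\le2k$, and property 3 follows from the claim.

To construct $Q$, we maintain a set $Q\subseteq R$ and a family $\mathcal F$ of pairwise disjoint subsets of $R\setminus Q$ such that
$$N(F)\subseteq Q\cup W\quad\text{and}\quad|N(F)|\le2k\qquad\text{for all }F\in\mathcal F.\tag{2}$$
Both start empty. A vertex is *covered* if it lies in $Q$ or in a member of $\mathcal F$.

We *insert* a window $(P,S)$ as follows. Call $F\in\mathcal F$ *kept* if $|N(F)\cap P|\le|F\cap S|$. Let $M$ be the union of the kept sets. By (2), $N(M)$ is the union of their neighbourhoods. Define
$$S'=(S\setminus M)\cup(N(M)\cap P),\qquad Q'=(Q\setminus P)\cup(S'\cap R).$$
The kept sets are disjoint, so $|S'|\le|S|\le2k$. Replace $Q$ by $Q'$, and replace $\mathcal F$ by the following sets.

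- **Each kept set $F$.** Its neighbours in $P$ belong to $S'$. Its other neighbours remain in $Q'\cup W$.
- **The set $F\setminus(P\cup S)$, for each $F$ that is not kept.** This set has no neighbour in $P$, since $N(P)\subseteq S$. Its neighbourhood therefore lies in $(N(F)\setminus P)\cup(F\cap S)$. The latter set is smaller than $N(F)$ and lies in $Q'\cup W$.
- **The set $P\setminus N[M]$.** It has no neighbour in $M$, so its neighbourhood lies in $S'\subseteq Q'\cup W$.

These sets are pairwise disjoint and avoid $Q'$, so (2) is maintained. After the insertion, all of $P\cup(S\cap R)$ is covered, and covered vertices outside $P\cup S$ stay covered. Moreover,
$$|Q'|\le|Q|-|Q\cap P|+2k.\tag{3}$$

Let $w$ be the number of listed windows. First insert each window once, which gives $|Q|\le2kw$. Then, while some listed window has $|P\cap Q|>2k$, insert it again. By (3), each such insertion decreases $|Q|$, so there are at most $2kw$ of them. Each insertion takes time $O(\|R\|)$. At the end, property 4 holds.

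By (2), each member of $\mathcal F$ is a union of components of $G[R\setminus Q]$. Declare these components live. Each has at most $2k<|W|$ neighbours. The remaining components contain no covered vertex, so by property 3 they meet no small separator. ∎

### 4.3 The decomposition

Consider a rooted tree decomposition with bags $\beta_x$ and root bag $\{s,t\}$. Let $\sigma_x$ be the intersection of $\beta_x$ with its parent's bag, with $\sigma_x=\{s,t\}$ at the root. Let $F_x$ be the union of the bags at or below $x$, minus $\sigma_x$. Then $N(F_x)\subseteq\sigma_x$ and $s,t\notin F_x$.

**Proposition 8.** In time $2^{O(k)}(n+m)$ one can compute such a decomposition of $G$, with $2^{O(k)}n$ nodes and all $|\sigma_x|\le5k$, in which each node $x$ has one of three types.

- *Narrow:* $|\beta_x|\le5k$.
- *Wide:* $|\beta_x|\le2^{O(k)}$, and $x$ has a list of $2^{O(k)}$ windows of $F_x$. Every small separator is captured by one of them. Each has $|S|\le5k$ and $|P\cap\beta_x|\le2k$.
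- *Dead:* $x$ is a leaf and $F_x$ meets no small separator.

Moreover, $\sum_{x\text{ wide}}\|F_x\|\le2^{O(k)}(n+m)$.

*Proof.* A recursive call receives a region $R$ with $|N(R)|\le5k$, a counter $j\le k$, and a queue of chains of $R$. It returns a decomposition of $G[N[R]]$ whose top bag contains $N(R)$. We maintain the invariant:

> Every $v\in R$ with $\rho(v)\le j$ is a joint of a chain in the queue.

Start one call on each component of $G-\{s,t\}$, with $j=0$ and an empty queue, and attach the results to the narrow root bag $\{s,t\}$. A call performs the first applicable step below.

1. **If $|N(R)|>3k$,** apply Lemma 7 and create a wide bag $N(R)\cup Q$. Attach a dead leaf with bag $N[R']$ for each dead component $R'$. Recurse on the live components and attach the results.

2. **If the queue is nonempty,** remove one chain $B_1,\dots,B_q$ from it, and let $Q$ be its set of joints. Create a path of narrow bags $N(R)\cup(B_i\cap Q)$, rooted at the first. Each component $R'$ of $G[R\setminus Q]$ lies in a single $B_i$, and $N(R')\subseteq N(R)\cup(B_i\cap Q)$. Hence $|N(R')|\le5k$. Recurse on $R'$ and attach the result to that bag.

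3. **If $j<k$,** fill the queue with the chains of Lemma 6, increase $j$ by one, and recurse on $R$.

4. **Otherwise,** create a dead leaf with bag $N[R]$.

In steps 1 and 2, the subcalls inherit $j$ and the restrictions of the chains remaining in the queue.

*Correctness.* The invariant holds initially because $\rho\ge1$. It is preserved by restriction, and the joints of the chain removed in step 2 belong to no subcall. In step 3 the queue is empty, so $\rho(R)\ge j+1$ before the increment, and Lemma 6 gives the invariant for $j+1$. In step 4 the invariant gives $\rho(R)>k$, so the leaf is indeed dead.

By induction, the bags form a tree decomposition. The top node $x$ of a call on $R$ has $\sigma_x=N(R)$ and $F_x=R$. So Lemma 7 supplies the windows required at wide nodes.

*Time.* Along any branch, step 3 occurs at most $k$ times and step 2 at most $k27^k$ times. Step 1 occurs at most $2k$ times in a row, since it decreases $|N(R)|$. Thus the recursion depth is $2^{O(k)}$.

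Regions at the same recursion depth are disjoint. So the sum of $\|R\|$ over all calls is $2^{O(k)}(n+m)$, and the sum of $|R|$ is $2^{O(k)}n$. A chain created on $R$ has total bag size $O(k|R|)$. Its restrictions at any one recursion depth have no greater total size, and one scan restricts a chain to all subcalls of a call. The bounds on time and on the number of nodes follow. ∎

## 5. Constrained separators

### Proof of Theorem 3

Delete the dead leaves from the decomposition of Proposition 8, and let $U$ be the union of the remaining bags. Then $U\supseteq C_k(G,\{s,t\})$. Each component of $G-U$ lies in $F_x$ for a dead leaf $x$, so its neighbourhood lies in the bag of the parent of $x$. We therefore have a tree decomposition of $\operatorname{torso}(G,U)$ of width $2^{O(k)}$. The torso itself can be built within the time bound.

At a narrow node, list all colourings of the bag.

At a wide node $x$, do the following for each window $(P,S)$. Try all colourings of
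$$I=\sigma_x\cup S\cup(P\cap\beta_x),\qquad |I|\le12k.\tag{4}$$
Every component of $G[F_x\setminus(P\cup S)]$ has all its neighbours in $\sigma_x\cup S$. Colour it $0$ if it has a neighbour of colour $0$, and $1$ otherwise. All of $\beta_x$ is now coloured. List this colouring of $\beta_x$. The time spent at $x$ is $2^{O(k)}\|F_x\|$.

Suppose the window captures a small separator $K$. Each of the components above avoids $K$ and $s$. It therefore belongs to the side of $s$ exactly when it has a neighbour in that side. So the correct colouring of $I$ produces the correct colouring of $\beta_x$. ∎

### Proof of Corollary 4

**(i)** Call a colouring of $U$ *valid* if it is listed on every bag, gives $s$ colour $0$ and $t$ colour $1$, and has no torso edge between colours $0$ and $1$. By (F1), the $*$-vertices of a valid colouring separate $s$ from $t$ in $G$. Conversely, every small separator has a valid colouring.

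Since $\mathcal G$ is hereditary and the weights are nonnegative, a feasible instance has an optimum that is a small separator. So it suffices to optimize over valid colourings.

Refine the decomposition into a nice one, with introduce-vertex, introduce-edge, forget and join nodes [18, Chapter 7]. It has $2^{O(k)}n$ nodes. Each new bag is a subset of an old bag and inherits its list by restriction.

Run dynamic programming on colourings of the vertices introduced at or below a node. A state consists of

- a listed colouring of the bag,
- the graph formed by all $*$-vertices so far and the introduced edges of $G$ between them, recorded as a graph on $\{1,\dots,j\}$ with $j\le k$, and
- the positions of the bag's $*$-vertices in that graph.

For each state, store the minimum weight of the $*$-vertices. The transitions are as follows.

- Introducing a vertex chooses its colour, which is prescribed for $s$ and $t$.
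- Introducing a torso edge rejects states in which its ends have colours $0$ and $1$. If it is an edge of $G$ between $*$-vertices, it is added to the recorded graph.
- Forgetting a vertex drops its colour and position.
- A join combines states with the same bag colouring. It glues their graphs along the bag's $*$-vertices and counts the weights of these vertices once.

There are $2^{O(k^2)}$ states per node, so the total time is $2^{O(k^2)}(n+m)$. At the root, test the recorded graphs for membership in $\mathcal G$.

For the class of all graphs, record only $j$ in place of the graph and positions. For edgeless graphs do the same, and also reject any edge of $G$ between $*$-vertices. This leaves $2^{O(k)}$ states per node.

**(ii)** In time $2^{O(k)}(n+m)$, find an odd cycle transversal of size at most $k$ or conclude that none exists [19, 20]. From it, the reduction in [1, Section 4] constructs at most $3^k$ graphs, each in linear time. Each is an induced subgraph of $G$ with two new vertices $s,t$. A subset of $V(G)$ is an odd cycle transversal exactly when it is an $s$–$t$ separator in one of them. Apply (i) to each. ∎

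## 6. Computing the optimal reduction

**Lemma 9.** One can decide in time $2^{O(k)}n^{O(1)}$ whether a given vertex $v$ lies in a small separator.

*Proof.* Call $K$ *critical* if it is an $s$–$t$ separator but $K\setminus\{v\}$ is not. A critical set contains $v$, and every separator inside it is critical. Every minimal separator containing $v$ is critical. So we must decide whether a critical set of size at most $k$ exists.

Call a set an *optimum* if it is a minimum-size critical set and has size at most $k$. Every optimum is a small separator.

*Certificates and states.* For an edge set $J$, let $\partial J$ be its set of odd-degree vertices. Given a colouring, call an edge *usable* if it has no $*$-coloured end other than $v$. A set $K$ is critical exactly when it has a *certificate*, consisting of

- a colouring with $*$-set $K$, with $s$ coloured $0$, $t$ coloured $1$, and no $0$–$1$ edge, and
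- a set $J$ of usable edges with $\partial J=\{s,t\}$.

Take the decomposition of Proposition 8, and let $E_x$ be the set of edges with an end in $F_x$. A *state* at $x$ is a pair $(\tau,\pi)$, where $\tau$ is a colouring of $\sigma_x$ and $\pi\subseteq\sigma_x$. A set $L\subseteq F_x$ *realizes* this state if $\tau$ extends to $F_x$ so that the $*$-set in $F_x$ is $L$, no edge of $E_x$ is a $0$–$1$ edge, and some set $J\subseteq E_x$ of usable edges has $\partial J=\pi$.

Restricting a certificate of a critical set $K$ to $F_x\cup\sigma_x$ and $E_x$ gives a state realized by $K\cap F_x$. If $L$ realizes the same state, then $(K\setminus F_x)\cup L$ is critical: substitute the colouring and edge set of $L$ into the certificate.

*The tables.* We compute bottom-up a family $\mathcal L_x$ of at most $6^{5k}$ subsets of $F_x$, at most one per state, with the following property:

> (∗) For every optimum $K$, there is $L\in\mathcal L_x$ such that $(K\setminus F_x)\cup L$ is an optimum.

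Give each narrow node the window $(F_x,N(F_x))$ and each dead node the window $(\emptyset,\emptyset)$. Now at every node, every small separator is captured by a window, and each set $I$ defined as in (4) has size at most $12k$.

A *candidate* for a window $(P,S)$ at $x$ is a set $L\subseteq F_x\cap(P\cup S)$ such that, for each child $y$ of $x$,
$$L\cap F_y\cap P\in\{L'\cap P:L'\in\mathcal L_y\}.$$
For each state, put into $\mathcal L_x$ a smallest candidate realizing it, over all windows, if one exists.

*Proof of (∗).* Let $K$ be an optimum. The sets $F_y$ of the children are disjoint. Applying (∗) to the children in turn gives an optimum $K'$ that agrees with $K$ outside $F_x$ and has $K'\cap F_y\in\mathcal L_y$ for every child $y$.

Being an optimum, $K'$ is a small separator, so some window captures it. Hence $K'\cap F_x$ is a candidate. It realizes the state given by a certificate of $K'$. The set $L$ stored for that state is no larger, so $(K\setminus F_x)\cup L$ is an optimum.

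*Finding a smallest candidate.* Fix a window and a state $(\tau,\pi)$, and try every extension of $\tau$ to $I$. The set $F_x\setminus I$ is partitioned into the *parts*
$$F_x\setminus(P\cup S)\qquad\text{and}\qquad F_y\cap P\quad(y\text{ a child of }x).$$
Each part has all its neighbours in $I$. For $F_y\cap P$, this follows from $N(P)\subseteq S$ and $N(F_y)\subseteq\beta_x$.

A candidate is empty on the first part and has at most $6^{5k}$ choices on each other part. For each part, each choice, and each $\pi'\subseteq I$, test two conditions.

- The colouring extends to the part, with the chosen $*$-set, without a $0$–$1$ edge. This is a connected-components computation.
- Some set $J$ of usable edges meeting the part has $\partial J=\pi'$. This is a linear system over $\mathbb F_2$.

Treat the edges of $E_x$ with both ends in $I$ as one further part with no vertices.

With the colouring of $I$ fixed, the only remaining condition is that the sets $\pi'$ chosen for the parts have symmetric difference $\pi$. Process the parts one at a time. For each of the $2^{|I|}$ values of the running symmetric difference, keep a smallest choice. This takes time $2^{O(k)}n^{O(1)}$.

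At the root, $F_x=V(G)\setminus\{s,t\}$. By (∗), the root family contains an optimum if one exists. Test its members directly. ∎

### Proof of Theorem 2

Applying Lemma 9 to every terminal pair and every vertex computes $C=C_k(G,T)$ in time $2^{O(k)}n^{O(1)}$.

As in [1], obtain $G^*$ from $\operatorname{torso}(G,C)$ by replacing each edge absent from $G$ with $k+1$ paths of length two. Then $G^*[C]=G[C]$. Adding a bag of size three for each new vertex and using Theorem 1 gives
$$\operatorname{tw}(G^*)\le\max\{2,\ |T|2^{k-1}-1\}.$$

A new vertex cannot lie in a minimal separator of size at most $k$. It would have a neighbour in each side, and one of its $k$ twins would lie outside the separator and join the two sides. Together with (F1), this shows that $G^*$ is a reduction.

If $2^k<n$, this computation takes polynomial time. If $2^k\ge n$, output $G$ itself, since $\operatorname{tw}(G)\le n-1\le|T|2^{k-1}-1$.

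For the linear-time statement, apply Theorem 3 to each terminal pair. By (F1), the resulting torso has the same small separators as $G$. Membership in a small separator is expressible by a monadic second-order formula, depending only on $k$, with one free vertex variable. On graphs of bounded treewidth, all vertices satisfying a fixed such formula can be listed in linear time [21]. This gives $C$.

Finally, the neighbourhood of each component of $G-C$ is a clique of the torso, so it has at most $|T|2^{k-1}$ vertices. Hence $G^*$ can also be built in time $f(k,|T|)(n+m)$. ∎
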